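\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\de}{\mathrel{\mathop:}=}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Qns}{\mathcal{Q}_{n,\sigma}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\Lab}{\mathfrak{L}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
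\newtheorem{corol}[thm]{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{Lower Large Deviations for Random Planar Quadrangulations\\ with a Boundary and for Brownian Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how a uniform planar quadrangulation with $n$ faces and perimeter $2\sigma$ manages to have distances of order $r$, where $1\ll r\ll n^{1/4}$ and $\sigma=O(n/r^2)$. We prove a large deviation principle at speed $n/r^4$ for all the events that are decreasing in the mutual distances between sampled points. The rate function is an explicit local functional of two densities, one for the area and one for the boundary. When the boundary is short, it reduces to $\frac1{36}\int (f'')^2/f$. It follows that any penalization that is strictly increasing in the distances makes the map condense around a single point. When the boundary is short and the diameter is conditioned to be at most $r$, we identify the scaling limit: it is a star with infinitely many branches, whose lengths are independent with an explicit elliptic density. The same results hold for the Brownian map and for Brownian disks.
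\end{abstract}

\section{Introduction}

\subsection{Motivations}

A quadrangulation with a boundary is a planar map in which every face has degree $4$, except for an external face of even degree, whose contour need not be simple. Our maps are rooted on the boundary. We write $\Qns$ for the set of those with $n$ internal faces and perimeter $2\sigma$. The case $\sigma=1$ amounts to quadrangulations of the sphere.

The typical geometry of a uniform element of $\Qns$ is well understood. Chassaing and Schaeffer~\cite{CS} found the scale $n^{1/4}$, and Le~Gall~\cite{LG} and Miermont~\cite{M13} proved the convergence toward the Brownian map. Bettinelli~\cite{B} treated the three regimes $\sigma\ll\sqrt n$, $\sigma\asymp\sqrt n$ and $\sigma\gg\sqrt n$, which lead to the Brownian map, to a topological disk of dimension $4$, and to the Continuum Random Tree. The uniqueness of the second limit, the Brownian disk, is due to Bettinelli and Miermont~\cite{BM1,BM2}.

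For Brownian motion, the invariance principle is complemented by the theory of Donsker and Varadhan~\cite{DV}, which gives the cost of keeping the path in a small region and describes the path that pays this cost. We develop here a counterpart of this theory for random surfaces. The difficulty is that the usual encodings only record the distances to \emph{one} point, whereas a quantity such as the mean distance involves all the pairs of points.

Let us describe the closest works that we know of. Chapuy, Fusy, Gim\'enez and Noy~\cite{CFGN} showed that the diameter of a random quadrangulation is below $n^{1/4-\eps}$ with probability at most $\exp(-n^{c\eps})$, for some $c>0$. Bouttier, Di~Francesco and Guitter~\cite{BDG03} counted labeled trees confined between two walls, and the Weierstrass function that we use in Section~\ref{seccond} comes from their work. Large deviations for tree-indexed Markov chains on a fixed finite set are due to Dembo, M\"orters and Sheffield~\cite{DMS}. In the absence of a boundary, our rate function is the action that one would guess from the stochastic differential equations for local times found by Chapuy and Marckert~\cite{CM} and by Le~Gall and Perkins~\cite{LGP}. The opposite problem of abnormally large distances was recently solved for the Continuum Random Tree by Le~Gall~\cite{LG26}.

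\subsection{Main results}

Throughout the paper, $n$, $\sigma$ and $r$ are positive integers depending on an implicit index. All limits are taken along this index, and we assume that
\begin{equation}\label{regime}
r\to\infty,\qquad N\de\frac n{r^4}\to\infty,\qquad \frac{\sigma}{Nr^2}\to\vs\in[0,\infty).
\end{equation}
The divergences may be arbitrarily slow. Note that $\vs=0$ whenever $\sigma=O(\sqrt n)$. We let $\q$ be uniform over $\Qns$, and we denote its graph metric by $d$.

\subsubsection{The large deviation principle}

Given $\q$, we sample independent points: $x_1,x_3,\dots$ are uniform vertices, and $x_2,x_4,\dots$ are the vertices at uniform corners of the external face. We let $\bD(\q)$ be the conditional law of the array $(d(x_i,x_j)/r)_{i\neq j}$. It belongs to the set $\A$ of laws of symmetric arrays $(d_{ij})_{i\ne j}$ with entries in $[0,\infty]$ that are invariant under the finite parity-preserving permutations of the indices. This set is compact and metrizable for the weak topology.

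We write $\bD\preceq\bD'$ if the two arrays can be coupled so that $d_{ij}\le d'_{ij}$ for all $i\ne j$. This is a closed partial order. A subset of $\A$ is \textbf{decreasing} if it contains every element that lies below one of its elements.

A \textbf{profile} is a pair $\pi=(\nu,\beta)$ of probability measures on $[0,\infty]$. Its \textbf{star} $\bS(\pi)\in\A$ is the law of $(X_i+X_j)_{i\neq j}$, where the $X_i$'s are independent, with law $\nu$ for odd $i$ and $\beta$ for even $i$. Suppose that the restrictions of $\nu$ and $\beta$ to $[0,\infty)$ have densities $f$ and $g$, which we extend by $0$ to $\R$, and that the distributions $f''$ and $g'$ are integrable functions on $\R$. We then set
\begin{equation}\label{rate}
I(\pi)\de\frac14\int_\R\frac{\big(\frac13f''+\vs(g-f)\big)^2}{f}+\frac\vs4\int_\R\frac{(g')^2}{g}+\frac{\vs^2}{4}\,\frac{\big(\beta(\{\infty\})-\nu(\{\infty\})\big)^2}{\nu(\{\infty\})},
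\end{equation}
with $0/0=0$. Otherwise, $I(\pi)\de\infty$. When $\vs=0$, we impose no condition on $\beta$, and we simply write $I(\nu)=\frac1{36}\int (f'')^2/f$.

\begin{thm}\label{thmldp}
Assume~\eqref{regime}. For every closed decreasing set $\F\subseteq\A$ and every open decreasing set $\G\subseteq\A$,
\begin{align*}
\limsup\frac1N\log\Pb\big(\bD(\q)\in\F\big)&\le-\inf\{I(\pi)\,:\,\bS(\pi)\in\F\},\\
\liminf\frac1N\log\Pb\big(\bD(\q)\in\G\big)&\ge-\inf\{I(\pi)\,:\,\bS(\pi)\in\G\}.
\end{align*}
\end{thm}

\begin{rem}
The surface of revolution whose circle of radius $x$ has length $f(x)$ has Gaussian curvature $-f''/f$. For $\vs=0$, the cost of a profile is thus proportional to the integral of the squared curvature of this surface.
\end{rem}

As an illustration, let $D_p$ be the $L^p$ norm of the distance between two independent uniform vertices of $\q$. Thus $D_1$ is the normalized Wiener index and $D_\infty$ is the diameter.

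\begin{corol}\label{cormean}
For every $p\in[1,\infty]$,
$$-\frac1N\log\Pb(D_p\le r)\to\min\big\{I(\nu,\beta)\,:\,\|X+X'\|_p\le1\big\}\in(0,\infty),$$
where $X$ and $X'$ are independent with law $\nu$.
\end{corol}

\subsubsection{Condensation}

Theorem~\ref{thmldp} says that gathering the map around one point is always a cheapest way to reduce its distances. For strictly monotone constraints, it is the only cheapest way.

\begin{corol}\label{corgibbs}
Let $\Phi:\A\to\R$ be continuous and strictly increasing for $\preceq$. Under the law on $\Qns$ proportional to $\exp(-N\Phi(\bD(\q)))$, the distance from $\bD(\q)$ to the set
$$\{\bS(\pi)\,:\,\pi\text{ minimizes }\Phi\circ\bS+I\}$$
tends to $0$ in probability.
\end{corol}

An example is $\Phi=\E[\phi(d_{13})+\phi(d_{12})+\phi(d_{24})]$, with $\phi:[0,\infty]\to\R$ continuous and strictly increasing. The diameter is not strictly increasing, and requires another argument. Let
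$$E_4(q)\de1+240\sum_{m\ge1}\frac{m^3q^m}{1-q^m}$$
be the Eisenstein series of weight $4$, and let $q_*\approx-0.0767$ be its largest negative critical point. We let $\nu_*$ be the probability measure on $[0,1/2]$ whose density is proportional to
$$x\mapsto\sum_{m\ge1}\frac{m^2q_*^{m-1}}{(1-q_*^m)^2}\,\sin^2(2\pi mx).$$
Distances between measures on $[0,\infty]$ are taken for a fixed bounded-Lipschitz metric.

\begin{thm}\label{thmcond}
Assume~\eqref{regime} with $\vs=0$. For every $\eta>0$, there exists $\kappa>0$ such that the following eventually holds with probability at least $1-e^{-\kappa N}$, conditionally on $\diam(\q)\le r$. There is a vertex $o$ such that
\begin{enumerate}[(i)]
\item every vertex lies within distance $(1/2+\eta)r$ of $o$;
\item the law of $d(o,x)/r$, for a uniform vertex $x$, is within $\eta$ of $\nu_*$;
\item $d(x,y)\ge d(x,o)+d(o,y)-\eta r$ for all but a proportion $\eta$ of the pairs $(x,y)$.
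\end{enumerate}
In particular, the distances between uniform vertices of the conditioned map, divided by $r$, converge in distribution toward $(X_i+X_j)_{i\ne j}$, where the $X_i$'s are independent with law $\nu_*$.
\end{thm}

\subsubsection{Brownian disks}

For $L\ge0$, let $\mathbb D_L$ be the Brownian disk of area $1$ and perimeter $L$. By \cite[Theorem~1.1]{BM2}, it is the limit in distribution of $(\q,(9/8n)^{1/4}d)$ when $\sigma/\sqrt{2n}\to L$, in the Gromov--Hausdorff--Prokhorov sense, jointly with the boundary and with the area and boundary measures. The space $\mathbb D_0$ is the Brownian map, and its boundary is a distinguished point.

\begin{thm}\label{thmbrown}
Let $\eps\to0$, and let $L=L(\eps)\ge0$ satisfy $\frac43L\eps^2\to\vs\in[0,\infty)$. The four previous statements hold with $\q$ replaced by $\mathbb D_L$, $r$ by $\eps$, and $N$ by $9/(8\eps^4)$, points being sampled from the normalized area and boundary measures.
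\end{thm}

For the Brownian map, or for a disk of fixed perimeter, the cost of $f$ is therefore $\frac1{32}\,\eps^{-4}\int (f'')^2/f$.

\subsection{Organization of this paper and general strategy}

Section~\ref{secbij} recalls two bijections, and Section~\ref{secrate} gathers the properties of $I$.

The upper bound is proved in Section~\ref{secup}. Planar separators provide a bounded set $H$ of vertices such that most geodesics of length $O(r)$ pass close to $H$. The map then dominates the star built from the distances to $H$. These distances are the labels in a bijection with several sources, and we bound their exponential moments with supersolutions of the tree equation.

The lower bound is proved in Section~\ref{seclow} by a change of measure on labeled forests. Theorems~\ref{thmcond} and~\ref{thmbrown} are proved in Sections~\ref{seccond} and~\ref{secbrown}. Two technical lemmas are postponed to Section~\ref{sectech}, and Section~\ref{secdev} lists some open questions.

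Since $N$ may be much smaller than $\log r$, we must keep track of all the powers of $r$ and $\sigma$. Powers of $N$, on the other hand, are absorbed in factors $e^{o(N)}$. The letters $c$ and $C$ denote positive constants that do not depend on the index. Inequalities are meant to hold once the index is large enough.

\section{The bijections}\label{secbij}

A \textbf{labeled tree} is a rooted plane tree $\tr$ whose vertices carry integers that differ by at most $1$ along each edge. We write $|\tr|$ for its number of edges.

\subsection{One source}\label{secone}

We use the Bouttier--Di~Francesco--Guitter bijection~\cite{BDG04} in the form of \cite[Section~2]{B}. A map of $\Qns$ with a distinguished vertex $v^\bullet$ corresponds to the following data:
\begin{itemize}
\item a bridge with $2\sigma$ steps $\pm1$, whose starting value may be fixed arbitrarily;
\item for each downward step, a labeled tree whose root label is the value of the bridge before that step. These $\sigma$ trees have $n$ edges in total.
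\end{itemize}
The vertices of the trees are the vertices of the map other than $v^\bullet$. The distance from $v^\bullet$ to a vertex $v$ is $\ell(v)-\min\ell+1$, where $\ell$ denotes the labels. The bridge lists the labels along the boundary. If $\q(i)$ is the $i$-th vertex in the contour of the forest and $\Lab(i)$ is its label, then
\begin{equation}\label{dbound}
d(\q(i),\q(j))\le\Lab(i)+\Lab(j)-2\min_{[i,j]}\Lab+2.
\end{equation}

Under the probability $\bP$, let the bridge be uniform and let the trees be independent, the tree $\tr$ having probability $12^{-|\tr|}/2$ given its root label. These are Galton--Watson trees with geometric offspring of mean $1$ and uniform label increments. Conditioning on a total of $n$ edges produces $\q$. The enumeration formulas of \cite[Section~2]{B} and Stirling's formula give
\begin{align}
\bP(n\text{ edges})&=\frac{\sigma}{2n+\sigma}\binom{2n+\sigma}{n}2^{-2n-\sigma}=\sigma r^{-6}\,e^{-N\vs^2/4+o(N)},\label{psize}\\
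|\Qns|&=12^n\,8^\sigma\,\sigma^{1/2}r^{-10}\,e^{-N\vs^2/4+o(N)}.\label{card}
\end{align}

\subsection{Several sources}\label{secsev}

A \textbf{labeling} of a map of $\Qns$ is an integer function $\ell$ on its vertices that varies by exactly $1$ along each edge. Its \textbf{sources} are its local minima.

\begin{defi}
A \textbf{$k$-skeleton} is a planar map with integer labels, having $k$ ordinary faces and one special face of degree $\sigma$, rooted at a corner of the special face. The $\sigma$ edges of the special face have an ordinary face on their other side, and the increments of the labels around the special face are at least $-1$. There are $n$ other edges, called ordinary, along which the labels vary by at most $1$.
\end{defi}

We use Miermont's bijection~\cite{M09}, as extended by Bouttier, Fusy and Guitter \cite[Theorem~1]{BFG}. Up to rooting, the pairs $(\q,\ell)$ with $k$ sources are in bijection with the $k$-skeletons. Rooting makes the correspondence two-to-one. The vertices of the skeleton are the $n+\sigma+1-k$ vertices of $\q$ that are not sources, with the same labels. The corners of the special face correspond to the downward steps of $\ell$ along the boundary.

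The map is recovered as follows. Each ordinary face contains one source, whose label is one less than the minimum over the face. Along the contour of the face, the label decreases by at most $1$ at each step. Each corner is joined to the next corner having a smaller label, called its successor, or to the source if there is none. These arcs are the edges of $\q$. In particular, a vertex $v$ incident to the face of the source $o$ satisfies $d(v,o)=\ell(v)-\ell(o)$.

\section{The rate function}\label{secrate}

Let $\T$ be the set of smooth functions on $\R$ whose derivative has compact support. They extend continuously to $\infty$. For $u,w\in\T$, we set
$$\W u\de\tfrac13u''-u^2,\qquad V_{u,w}\de u-w''-(w')^2,\qquad
\Lambda_{u,w}(\nu,\beta)\de\int\W u\,d\nu+\vs\int V_{u,w}\,d\beta-\frac{\vs^2}4.$$

\begin{lem}\label{lemdual}
We have $I=\sup_{u,w\in\T}\Lambda_{u,w}$. In particular, $I$ is convex and lower semicontinuous.
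\end{lem}

\begin{proof}
The terms in $u$ are $\langle\frac13\nu''+\vs\beta,u\rangle-\int u^2d\nu$. By the Riesz representation theorem, their supremum is finite if and only if $\frac13\nu''+\vs\beta=h\nu$ for some $h\in L^2(\nu)$. It is then equal to $\frac14\int h^2d\nu$. Taking $u=1$ shows that $\int h\,d\nu=\vs$, so that
$$\frac14\int h^2d\nu-\frac{\vs^2}4=\frac14\int(h-\vs)^2d\nu.$$
In the same way, as $w'$ ranges over $C_c^\infty(\R)$, the supremum of $-\int(w''+(w')^2)\,d\beta$ is $\frac14\int (g')^2/g$ if $\beta$ has a density $g$ on $\R$ with $g'\in L^1$, and is infinite otherwise. These are the terms of~\eqref{rate}.
\end{proof}

A function $f$ is \textbf{regular on $[0,b]$} if it vanishes outside this interval and if $f(x)/(x(b-x))^4$ extends to a smooth positive function on $[0,b]$. A profile is \textbf{regular} if it is given by probability densities $f$ and $g$, where $f$ is regular on some $[0,b]$ and $\sqrt g$ is smooth with compact support in $(0,b)$. In this case,
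\begin{equation}\label{ratereg}
I(f,g)=\int\frac{(\frac13f''+\vs g)^2}{4f}+\vs\int\frac{(g')^2}{4g}-\frac{\vs^2}4.
\end{equation}

\begin{lem}\label{lemapprox}
If $I(\pi)<\infty$, there are regular profiles $\pi_j\to\pi$ such that $\limsup I(\pi_j)\le I(\pi)$. If $\nu$ has a finite moment of order $p$, we may require that this moment converges. If $\nu$ and $\beta$ are carried by $[0,b]$, we may require that the supports lie in $[0,b+o(1)]$.
\end{lem}

\begin{proof}
The functional $I+\vs^2/4$ is a supremum of linear forms. It is therefore subadditive on pairs of finite measures, and it is translation invariant. We first spread the atoms at $\infty$ according to the density $R^{-1}k(x/R)$, where $k$ is a regular probability density. As $R\to\infty$, the cost of this part tends to $\vs^2\beta(\{\infty\})^2/(4\nu(\{\infty\}))$, which is the cost of the atoms. We may thus assume that there is no mass at $\infty$.

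Next, we convolve both measures with the density proportional to $1/\cosh((x-\sqrt\delta)/\delta)$. This does not increase the functional. We obtain positive smooth densities $f$ and $g$ on $\R$, with $|f^{(i)}|\le C\delta^{-i}f$ for $i\le2$, and similarly for $g$. They have mass at most $e^{-c/\sqrt\delta}$ outside an interval $[\sqrt\delta/2,b']$. In the bounded case, we may take $b'=b+2\sqrt\delta$.

Finally, we replace $f$ with $\zeta^4f$ and $g$ with $\xi^2g$, where $\zeta$ and $\xi$ are cutoffs equal to $1$ on $[\sqrt\delta/2,b']$. We choose $\zeta^4$ regular on $[0,b'+\sqrt\delta]$, and $\xi$ smooth and supported in $\{\zeta=1\}$, both with derivatives bounded by powers of $1/\delta$. Since
$$(\tfrac13f''+\vs\xi^2g)^2\le(\tfrac13f''+\vs g)^2+(f'')^2,$$
the integrands of~\eqref{ratereg} increase by at most $\delta^{-C}(f+g)$, and only outside $[\sqrt\delta/2,b']$. The resulting error tends to $0$ with $\delta$. So does the error caused by normalizing the two masses.
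\end{proof}

\section{Proof of Theorem~\ref{thmldp}: upper bound}\label{secup}

For a nonempty set $H$ of vertices, let $\pi_H=(\nu_H,\beta_H)$ consist of the laws of $d(x_1,H)/r$ and $d(x_2,H)/r$ given $\q$.

\subsection{Hubs}

We rely on the separator lemma of Lipton and Tarjan~\cite{LT}, in the form used by Thorup~\cite{Th}: in a connected planar graph with nonnegative vertex weights, there are three geodesics whose removal only leaves components carrying at most half of the total weight. The idea of placing regularly spaced points on these geodesics is also taken from~\cite{Th}.

\begin{lem}\label{lemhub}
For every $\delta\in(0,1)$, there exists $k$ with the following property. For every connected planar graph, every probability $\mu$ on its vertices and every $r>0$, there is a nonempty set $H$ of at most $k$ vertices such that
\begin{equation}\label{eqhub}
d(x,y)\ge\min\big(d(x,H)+d(y,H)-\delta r,\ r/\delta\big)
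\end{equation}
outside a set of pairs of $\mu\otimes\mu$-measure at most $\delta$.
\end{lem}

\begin{proof}
We remove geodesics of the original graph step by step. As long as a remaining component has mass larger than $\delta/2$, we apply the separator lemma with the restriction of $\mu$ to this component as weights. After a number of steps bounded in terms of $\delta$, we obtain a union $\Sigma$ of geodesics whose complement only has components of mass at most $\delta/2$.

Let $R\de r/\delta$, and call a vertex heavy if its ball of radius $R$ has mass larger than $\delta/2$. A maximal family of heavy vertices at mutual distances larger than $2R$ has at most $2/\delta$ elements. Let $B$ be the union of the balls of radius $3R$ around them. It contains every vertex within distance $R$ of a heavy vertex. A geodesic meets each of these balls inside a subpath of length at most $6R$. Hence there is a nonempty set $H$, of size bounded in terms of $\delta$, within distance $\delta r/2$ of each vertex of $\Sigma\cap B$.

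We discard the pairs that lie in a common component, as well as those for which $d(x,y)\le R$ and $x$ is not heavy. Their total measure is at most $\delta$. For any other pair with $d(x,y)\le R$, a geodesic from $x$ to $y$ meets $\Sigma\cap B$, and~\eqref{eqhub} follows.
\end{proof}

\subsection{Labelings close to the distance to the hubs}\label{secfam}

A union bound over $H$ would cost a power of $n$. To compensate, we associate many labelings with each $H$. The next lemma is proved in Section~\ref{sectech}.

\begin{lem}\label{lemvol}
For every $\delta>0$, with probability at least $1-e^{-N^2}$, each ball of radius $\delta r$ in $\q$ contains at least $r^4N^{-40}$ vertices.
\end{lem}

We work on this event, with $\delta$ small. Packing balls along a geodesic shows that $\diam(\q)\le rN^{42}$. Given $H$, let $\{h_1,\dots,h_k\}$ be a maximal subset of $H$ with mutual distances larger than $10\delta r$. Choose vertices $v_i$ with $d(v_i,h_i)\le\delta r$. Choose also integers $e_i\in[0,\delta r]$, where $e_i$ has the parity of the distance from $v_i$ to the root. As $\q$ is bipartite,
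$$\ell\de\min_{i\le k}\big(e_i+d(v_i,\cdot)\big)$$
is a labeling, and its sources are exactly $v_1,\dots,v_k$. We let $\cL_\delta(H)$ be the set of these labelings. For $|H|$ bounded,
\begin{equation}\label{family}
|\cL_\delta(H)|\ge r^{5k}e^{-o(N)},\qquad\text{and}\qquad 0\le\ell\le rN^{43},\quad|\ell-d(\cdot,H)|\le12\delta r\quad\text{for }\ell\in\cL_\delta(H).
\end{equation}

\subsection{Weighted enumeration of skeletons}

We will count skeletons with three distinct marked vertices. The marks only serve to obtain the right power of $r$. The \textbf{frame} of a marked skeleton is what remains after repeatedly deleting the unmarked vertices of degree $1$. The skeleton is recovered by grafting a labeled tree on each corner of the frame that lies in an ordinary face.

Let $u,w\in\T$ and $Y\subseteq\Z$. Suppose that we are given weights $z(x)$ for $x\in\Z$, and weights $\omega(\tr)$ for labeled trees. Let $T(x)$ be the total weight of the trees with root label $x$, and set
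$$K(x,y)\de\un_{\{|x-y|\le1\}}\,z(y)T(y)^2,\qquad x,y\in Y.$$
We make the following assumptions, uniformly in $x$ and $\tr$:
\begin{enumerate}[(a)]
\item $12z(x)=\exp(O(r^{-4}))$ and $12^{|\tr|}\omega(\tr)=\exp(O(|\tr|r^{-4}))$;
\item $T(x)\le2\big(1-u(x/r)r^{-2}+o(r^{-2})\big)$;
\item $\sum_{m\ge0}K^m\un(x)\le Cr^2$ for $x\in Y$.
\end{enumerate}
The \textbf{weight} of a marked skeleton is the product of $z(\ell(v))$ over the vertices of the frame, of $\omega$ over the grafted trees, and of $\exp(V_{u,w}(\ell/r)/r^2)$ over the corners of the special face. The following lemma is also proved in Section~\ref{sectech}.

\begin{lem}\label{lemcount}
Fix $k\ge 1$. Under (a)--(c), the total weight of the marked $k$-skeletons that have a given root label and whose frame has its labels in $Y$ is at most
$$(2/3)^\sigma\,\sigma^{1/2}\,r^{5k+1}\,e^{o(N)},$$
uniformly in the root label.
\end{lem}

\begin{corol}\label{corcount}
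Assume (a)--(c), and fix $k_0$, $\delta$ and $t\in\R$. Consider the event that there exists $H$ with $|H|\le k_0$ such that every $\ell\in\cL_\delta(H)$ takes its values in $Y$ and gives, for every choice of marks, a skeleton of weight at least $12^{-n-\sigma}e^{tN}$. This event has probability at most $\exp(-N(t-\vs^2/4)+o(N))$.
\end{corol}

\begin{proof}
Let $A_k$ be the number of maps that realize this event with $k$ sources, together with the event of Lemma~\ref{lemvol}. There are at least $n^3/2$ choices of marks. By~\eqref{family} and Lemma~\ref{lemcount},
$$A_k\,r^{5k}\,n^3\,12^{-n-\sigma}e^{tN}\le r\,(2/3)^\sigma\sigma^{1/2}r^{5k+1}e^{o(N)}.$$
Thus $A_k\le12^n8^\sigma\sigma^{1/2}r^{-10}e^{-tN+o(N)}$. We conclude by~\eqref{card}.
\end{proof}

We now construct suitable weights. For $u\in\T$ and $\eta>0$, let
\begin{equation}\label{defz}
z_{u,\eta}(x)\de\frac1{12}\exp\Big(\frac{\W u(x/r)-\eta}{r^4}\Big),\qquad a_u(x)\de\frac16\Big(1-\frac{u(x/r)}{r^2}\Big).
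\end{equation}
We write $\Delta$ for the discrete Laplacian and $P\de1+\Delta/3$ for the kernel of the walk with uniform steps in $\{-1,0,1\}$. With $v(x)\de u(x/r)/r^2$, we have
$$12\,a_u\,(1-3Pa_u)=(1-v)(1+v+\Delta v/3)=1+\W u(\cdot/r)\,r^{-4}+o(r^{-4}).$$
Consequently,
\begin{equation}\label{super}
\frac{z_{u,\eta}}{1-3Pa_u}\le a_u.
\end{equation}

\begin{lem}\label{lemweights}
Let $z=z_{u,\eta}$, and let $\omega(\tr)$ be the product of $z$ over the non-root vertices of $\tr$. Then (a)--(c) hold with $Y=\Z$.
\end{lem}

\begin{proof}
Condition (a) is clear. The function $zT$ is the increasing limit of the iterates of $A\mapsto z/(1-3PA)$ started from $0$. By~\eqref{super}, $zT\le a_u$. Hence $T\le1/(1-3Pa_u)$, which is (b).

A constant weight $z_0\le1/12$ gives $T=2/(1+\sqrt{1-12z_0})$. By comparison, $T\ge2-Cr^{-2}$. Applying (b) with $\eta/2$ in place of $\eta$, we get
$$T(x)+\frac{\eta}{2r^4}\sum_\tr|\tr|\,\omega(\tr)\le\sum_\tr\omega(\tr)\,e^{\eta|\tr|/(2r^4)}\le2+Cr^{-2},$$
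where the sums run over the trees with root label $x$. The total weight of these trees with a distinguished vertex is thus at most $Cr^2$. Decomposing along the path from the root to this vertex, the same quantity equals $T(x)^2\sum_mK^m(1/T)(x)$. This gives (c).
\end{proof}

\subsection{Conclusion}

\begin{prop}\label{propprofile}
For every $k_0$ and every closed set $\mathcal C$ of profiles,
$$\limsup\frac1N\log\Pb\big(\exists H\,:\,|H|\le k_0,\ \pi_H\in\mathcal C\big)\le-\inf_{\mathcal C}I.$$
\end{prop}

\begin{proof}
Let $t<\inf_{\mathcal C}I$. By Lemma~\ref{lemdual} and compactness, $\mathcal C$ is covered by finitely many sets $\{\Lambda_{u,w}>t\}$. We fix one of them and use the weights of Lemma~\ref{lemweights}.

Along the boundary, a labeling makes as many steps from $x$ to $x-1$ as from $x-1$ to $x$. The average of $V_{u,w}(\ell/r)$ over the special corners therefore differs by $O(1/r)$ from its average over the boundary. Recall also that $\sigma=o(n)$. If $\Lambda_{u,w}(\pi_H)>t$, then~\eqref{family} shows that the skeleton of each $\ell\in\cL_\delta(H)$ has weight at least
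$$12^{-n-\sigma}\exp\big(N(t+\vs^2/4-2\eta-C\delta)\big).$$
We apply Corollary~\ref{corcount}, and then let $\eta$ and $\delta$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmldp} (upper bound)]
The map $\bS$ is continuous, so that $\mathcal C\de\bS^{-1}(\F)$ is closed. Let $\mathcal C'$ be a closed neighborhood of $\mathcal C$. We apply Lemma~\ref{lemhub} to the average $\mu$ of the laws of $x_1$ and $x_2$. We claim that, for $\delta$ small enough, $\bD(\q)\in\F$ implies $\pi_H\in\mathcal C'$.

If not, take counterexamples with $\delta\to0$. Along a subsequence, the joint law of $(d(x_i,x_j)/r)_{i\ne j}$ and $(d(x_i,H)/r)_i$ converges toward that of some $(d_{ij})$ and $(X_i)$. The law of $(d_{ij})$ lies in $\F$. The $X_i$'s are independent, with a profile $\pi\notin\mathcal C$. By~\eqref{eqhub}, $d_{ij}\ge X_i+X_j$ almost surely. As $\F$ is decreasing, $\bS(\pi)\in\F$, which is a contradiction.

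We conclude by Proposition~\ref{propprofile}, letting $\mathcal C'$ shrink to $\mathcal C$ and using the lower semicontinuity of $I$.
\end{proof}

\section{Proof of Theorem~\ref{thmldp}: lower bound}\label{seclow}

We fix a regular profile $(f,g)$ on $[0,b]$. We also fix compact intervals $J_0\subset J\subset(0,b)$ such that $g$ is supported in the interior of $J_0$, and $J_0$ lies in the interior of $J$. The bridge of Section~\ref{secone} is started from $\lfloor x_0r\rfloor$, where $x_0$ is the midpoint of $J_0$.

\begin{prop}\label{proplow}
For every $\eta>0$, with probability at least $\exp(-N(I(f,g)+\eta))$, there is a function $\ell$ from the vertices of $\q$ to $[0,br+1]$ such that:
\begin{itemize}
\item $d(x,y)\le\ell(x)+\ell(y)+2$ for all $x$ and $y$;
\item the law of $\ell(x_1)/r$ is within $\eta$ of $f$;
\item the law of $\ell(x_2)/r$ is carried by $J$ and, if $\vs>0$, it is within $\eta$ of $g$.
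\end{itemize}
\end{prop}

\subsection{The boundary}

\begin{lem}\label{lembridge}
Let $\theta>0$. With probability at least $\exp\big(-N\vs\int\frac{(g')^2}{4g}-o(N)\big)$, the bridge divided by $r$ stays in $J_0$ and, if $\vs>0$, has its empirical measure within $\theta$ of $g$.
\end{lem}

\begin{proof}
Let $J_1$ be a small compact interval centered at $x_0$, and let $\eta>0$. We use the lower bound of Donsker and Varadhan~\cite{DV} for Brownian motion. For a large integer $t$, uniformly over the starting point in $J_1$, the following event has probability larger than $\exp\big(-t(\int\frac{(g')^2}{8g}+\eta)\big)$: up to time $t$, the path stays in the interior of $J_0$, its normalized occupation measure is at distance less than $\theta/2$ from $g$, and it ends in the interior of $J_1$.

By Donsker's theorem, the same bound holds for $tr^2$ steps of the rescaled simple random walk. If $2\sigma\ge r^2$, we concatenate such blocks until between $r^2$ and $(t+1)r^2$ steps remain. By the local limit theorem and the convergence of bridges, this last stretch stays in $rJ_0$ and ends at $\lfloor x_0r\rfloor$ with probability at least $c/r$. We then divide by the probability of being a bridge, which is at most $C/r$. Since $2\sigma/r^2=2\vs N+o(N)$ and $\eta$ is arbitrary, the claim follows.

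If $2\sigma<r^2$, which only happens when $\vs=0$, the bridge stays in $rJ_0$ with probability at least $c$.
\end{proof}

\subsection{Forests with a prescribed profile}

\begin{lem}\label{lemforest}
Let $\varphi$ be regular on $[0,b]$, and let $h\ge0$ be smooth and supported in $J$. For every $\eta>0$, there exists $\theta>0$ with the following property. Let $s$ be a nonnegative integer function on $\Z$, supported in $rJ$, such that $(Nr^2)^{-1}\sum_xs(x)\delta_{x/r}$ is within $\theta$ of $h(x)\,dx$ and has total mass bounded away from $0$. Consider independent trees as under $\bP$, of which $s(x)$ have root label $x$. With probability at least
$$\exp\Big(-N\Big(\int\frac{(\frac13\varphi''+h)^2}{4\varphi}+\eta\Big)\Big),$$
all the labels lie in $[0,br+1]$ and $n^{-1}\sum_v\delta_{\ell(v)/r}$ is within $\eta$ of $\varphi(x)\,dx$. This holds uniformly in $s$.
\end{lem}

\begin{proof}
\textbf{Step 1: the new law.} By adding to $h$ a combination of two fixed bump functions supported in $J$, with coefficients $O(\theta)$, we obtain a function $\tilde h$ such that $Nr\,\tilde h(\cdot/r)-s$ has zero sum and zero first moment on $\Z$. Set
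$$R(x)\de3\sum_y(x-y)_+\big(Nr\,\tilde h(y/r)-s(y)\big).$$
This function is supported in $rJ$, is $O(\theta Nr^3)$, and satisfies $\Delta R/3=Nr\,\tilde h(\cdot/r)-s$. We define
$$G\de Nr^3\varphi(\cdot/r)+R,\qquad F\de PG+s,\qquad\mu\de G/F,$$
with $\mu=0$ where $G=0$. For small $\theta$, the function $G$ is comparable to $Nr^3\varphi(\cdot/r)$, and it is positive exactly on $S\de\Z\cap(0,br)$. Note that $\mu\le3$ and that
\begin{equation}\label{FG}
F-G=Nr\,\big(\tfrac13\varphi''+\tilde h+o(1)\big)(\cdot/r).
\end{equation}
Under the new law $\bQ$, a vertex with label $x$ has a geometric number of children with mean $\mu(x)$, and label increments remain uniform. All the labels then lie in $[0,br+1]$.

\smallskip\noindent\textbf{Step 2: a spectral gap.} Let $\mathcal E$ be the quadratic form of the symmetric operator $1/\mu-P$ on $\R^S$. For $\phi=G\chi$, expanding the definition of $F$ gives
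$$\mathcal E(\phi)=\sum_xs(x)G(x)\chi(x)^2+\frac13\sum_xG(x)G(x+1)\big(\chi(x+1)-\chi(x)\big)^2.$$
Let $x\in S$ and $y\in\Z\cap rJ$. As $\varphi$ is regular, $G\ge cG(x)$ between $x$ and $y$. By the Cauchy--Schwarz inequality,
$$\phi(x)^2\le Cr\,\mathcal E(\phi)+CNr^3\,G(y)\chi(y)^2.$$
We average over $y$ with the weights $s(y)$, whose sum is at least $cNr^2$. This gives $\phi(x)^2\le Cr\,\mathcal E(\phi)$, and therefore
\begin{equation}\label{gap}
\mathcal E(\phi)\ge cr^{-2}\sum_x\phi(x)^2.
\end{equation}
In particular, the mean matrix $\mu P$ has spectral radius less than $1$.

\smallskip\noindent\textbf{Step 3: concentration.} The expected numbers of vertices with each label form the unique solution of $F'=s+P(\mu F')$. This solution is $F$.

The expected number $e(x)$ of strict descendants of a vertex with label $x$ vanishes outside $S$, and solves $(1/\mu-P)e=1$ on $S$. By~\eqref{gap}, $\sum e^2\le Cr^5$. Let $\phi:\Z\to[-1,1]$. Revealing the generations one after the other, we see that the variance of $\sum_v\phi(\ell(v))$ is at most
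$$C\sum_{x\in S}F(x)\max_{|y-x|\le1}(1+e(y))^2\le CNr^8=Cn^2/N.$$
Hence, for $\theta$ small, the event $E$ of the statement satisfies $\bQ(E)\to1$.

\smallskip\noindent\textbf{Step 4: entropy.} The relative entropy of $\bQ$ with respect to $\bP$ is $\mathrm{Ent}=\sum_xF(x)\kappa(\mu(x))$, where
$$\kappa(\mu)\de\mu\log\mu-(1+\mu)\log\frac{1+\mu}2.$$
We have $\kappa(\mu)\sim(\mu-1)^2/4$ at $1$, and $\kappa(\mu)\le C(\mu-1)^2$ on $[0,3]$.

Moreover, $(F-G)^2/F\le CN/r$ everywhere. This is clear away from $0$ and $br$. At distance $tr\ge2$ from one of these points, with $t$ small, we have $|F-G|\le CNrt^2$ and $F\ge cNr^3t^4$. At distance less than $2$, we have $|F-G|\le2F\le CN/r$. By~\eqref{FG} and dominated convergence,
$$\frac{\mathrm{Ent}}N\le\int\frac{(\frac13\varphi''+h)^2}{4\varphi}+O(\theta)+o(1).$$
We conclude with the entropy inequality $\log\bP(E)\ge-(\mathrm{Ent}+\log2)/\bQ(E)$.
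\end{proof}

\subsection{Adjusting the size}

We need two consequences of the convergence of labeled trees and forests toward the Brownian snake \cite{CS,B}. Given its lifetime process, the head of the snake is a continuous centered Gaussian process, so that it is uniformly small with positive probability. Call a tree \textbf{narrow} if its labels are within $\delta r$ of its root label, where $\delta$ is the distance from $J$ to $\{0,b\}$.
\begin{itemize}
\item[(F1)] With probability at least $c$, a family of $2r^2$ independent trees is made of narrow trees and has between $r^4/2$ and $3r^4/4$ edges.
\item[(F2)] Let $3r^4\le j\le5r^4$. With probability at least $cr^{-8}$, a tree is narrow, has exactly $j$ edges, and its root has exactly two children, each carrying at least $r^4$ edges.
\end{itemize}
For (F2), there are at least $r^4/2$ choices for the sizes of the two subtrees, and each prescribed size has probability at least $cr^{-6}$.

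\begin{proof}[Proof of Proposition~\ref{proplow}]
It is enough to obtain the statement with $C\eta$ in place of $\eta$. We work under $\bP$. Call \textbf{fork} a vertex with two children that carry at least $r^4$ edges each. A forest with $n$ edges has at most $N$ forks. It thus suffices to bound from below the expected number of forks on the desired event.

We use the spine decomposition. Summing over the vertices at height $m$ of a tree amounts to sampling a path of length $m$ whose labels have transitions $P$, two independent trees at each vertex of the path but the last, and one more tree at the last vertex. Indeed, an edge of the path then receives the weight $\frac13\cdot\frac14=\frac1{12}$.

Let $\theta$ be given by Lemma~\ref{lemforest} for $\varphi=(1-3\eta)f$ and $h=\vs g$. Let $\theta'>0$ be much smaller than $\theta$ and $\eta$. We impose the following.
\begin{enumerate}
\item The bridge satisfies the conclusion of Lemma~\ref{lembridge} with $\theta'$. We choose which of the $\sigma$ trees contains the spine.
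\item The labels of the spine stay in $rJ$ for $12\eta Nr^2$ steps. By Donsker's theorem and the Markov property, this has probability at least $e^{-C\eta N}$.
\item Consider the other $\sigma-1$ trees, together with the trees attached to the first $\lfloor\theta'Nr^2\rfloor$ vertices of the spine. Their root labels satisfy the assumption of Lemma~\ref{lemforest}, and we require its conclusion. At this stage, between $\eta n$ and $5\eta n$ edges are missing to reach $n$.
\item We cut the rest of the spine into blocks of $r^2$ steps. We require (F1) for each block until at most $5r^4$ edges are missing, and then for one more block. This involves at most $11\eta N$ blocks, and has probability at least $e^{-C\eta N}$.
\item We stop the spine at any of the $r^2$ heights of this last block. Between $3r^4$ and $5r^4$ edges are then missing. We require the final tree to provide them as in (F2), so that its root is a fork.
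\end{enumerate}
The resulting forest has $n$ edges, its labels lie in $[0,br+1]$, and their rescaled empirical measure is within $C\eta$ of $f$. Under $\bP$, these properties, together with those of the bridge, thus have probability at least
$$\frac1N\,\sigma\,r^2\,r^{-8}\exp\Big(-N\Big(\int\frac{(\frac13f''+\vs g)^2}{4f}+\vs\int\frac{(g')^2}{4g}+C\eta\Big)\Big).$$
We divide by~\eqref{psize} and recognize~\eqref{ratereg}. Finally, we set $\ell(v^\bullet)\de0$. As the labels are nonnegative, $d(x,v^\bullet)\le\ell(x)+1$ for every $x$, which gives the bound on the distances.
\end{proof}

\subsection{Conclusion and proofs of the corollaries}

\begin{proof}[Proof of Theorem~\ref{thmldp} (lower bound)]
Let $\bS(\pi)\in\G$ with $I(\pi)<\infty$. If $\vs=0$, we may replace $\beta$ with $\delta_0$, because $\G$ is decreasing. By Lemma~\ref{lemapprox} and since $\G$ is open, we may then replace $\pi$ with a regular profile, at an arbitrarily small cost. If $\vs=0$, the choice of $g$ is free, and we take it supported in an interval $J$ very close to $0$.

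On the event of Proposition~\ref{proplow}, $\bD(\q)$ lies below the star of the profile of $(\ell+1)/r$. For $\eta$ small, this star belongs to $\G$, and so does $\bD(\q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cormean}]
The set $\{\|d_{13}\|_p\le1\}$ is closed and decreasing, which gives the upper bound. The minimum is attained by compactness, and it is finite because regular profiles have a finite cost. It is positive because, by~\eqref{rate}, $I(\nu,\beta)=0$ forces $\nu=\delta_\infty$.

For the lower bound, take a minimizer, with $\beta=\delta_0$ if $\vs=0$. If $p=\infty$, both $\nu$ and $\beta$ are carried by $[0,1/2]$, as the cost is finite. We approximate the minimizer by Lemma~\ref{lemapprox}, and contract the approximation slightly. This yields a regular profile of nearly the same cost, with $\|X+X'\|_p<1$. The labels of Proposition~\ref{proplow} are at most $br+1$, so that its event implies $D_p\le r$ for $\eta$ small.
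\end{proof}

\begin{proof}[Proof of Corollary~\ref{corgibbs}]
Set $\mathcal I(\bD)\de\min\{I(\pi):\bS(\pi)\preceq\bD\}$. This function is lower semicontinuous. The set of the elements lying below a closed set is closed and decreasing. Hence $\bD(\q)$ satisfies the large deviation upper bound with rate $\mathcal I$ on all closed sets.

Let $m\de\min(\Phi\circ\bS+I)$. The lower bound for the sets $\{\Phi<t\}$ shows that $\E[e^{-N\Phi(\bD(\q))}]\ge e^{-Nm+o(N)}$. As $\Phi$ is strictly increasing, $\Phi+\mathcal I\ge m$, with equality only at the stars of the minimizers. We conclude by the upper bound in Varadhan's lemma, applied to the complement of an open neighborhood of these stars.
\end{proof}

\section{Proof of Theorem~\ref{thmcond}}\label{seccond}

In this section, $\vs=0$.

\subsection{The optimal profile}

For $q\in(-1,1)$, consider the Weierstrass function
$$\wp_q(x)\de\frac{\pi^2}{\sin^2(\pi x)}-\frac{\pi^2}3+16\pi^2\sum_{m\ge1}\frac{mq^m}{1-q^m}\sin^2(\pi mx).$$
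It satisfies $\wp_q''=6\wp_q^2-\frac23\pi^4E_4(q)$. The series $E_4$ vanishes at $-e^{-\pi\sqrt3}$ and $-e^{-\pi/\sqrt3}$, and $E_4'(0)>0$, so that $q_*$ is well defined. On $(0,1)$, we set
$$U\de2\wp_{q_*},\qquad\lambda\de-\tfrac49\pi^4E_4(q_*),\qquad\text{so that}\qquad\W U=\lambda.$$

\begin{lem}\label{lemell}
The restriction of $\partial_q\wp_q|_{q=q_*}$ to $[0,1]$ is regular. Let $\psi$ be the probability density proportional to it. Then $\psi''=6U\psi$, and $\psi$ is the unique minimizer of $I$ among the probability measures on $[0,1]$. Moreover, $I(\psi)=\lambda$.
\end{lem}

\begin{proof}
The function $\psi_q\de\partial_q\wp_q$ satisfies $\psi_q''=12\wp_q\psi_q-\frac23\pi^4E_4'(q)$. The ratio $\psi_q(x)/\sin^2(\pi x)$ is continuous in $(q,x)$. It is positive for $q=0$, and it equals $\pi^2E_4'(q)/15$ at $x\in\{0,1\}$.

Let $q$ decrease from $0$. If this ratio first vanished at some $q>q_*$, then $\psi_q$ would have an interior minimum with value $0$, at which $\psi_q''<0$. This is impossible, so that $\psi_{q_*}\ge0$. As $\psi_{q_*}$ is a nonzero solution of $y''=6Uy$, it is positive on $(0,1)$. The exponents of this equation at the endpoints are $4$ and $-3$, and $\psi_{q_*}$ is analytic. It is therefore regular. Integrating by parts,
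$$\lambda=\int\psi\,\W U=\int U^2\psi=I(\psi).$$

Now let $f$ be a probability density on $[0,1]$ with $I(f)<\infty$. Let $U_\delta(x)\de\rho^{-2}U((x+\delta)/\rho)$, where $\rho=1+2\delta$. This function is smooth on $[0,1]$, and $\W U_\delta=\rho^{-4}\lambda$. Therefore,
$$I(f)-\rho^{-4}\lambda=\int\frac{(\frac16f''-U_\delta f)^2}{f}.$$
Letting $\delta\to0$ gives $I(f)\ge\lambda$. In case of equality, Fatou's lemma gives $f''=6Uf$ on $(0,1)$. As $f$ is integrable, $f=\psi$.
\end{proof}

By scaling, $\nu_*$ is the unique minimizer on $[0,1/2]$, and Corollary~\ref{cormean} gives $\Pb(\diam(\q)\le r)=e^{-16\lambda N+o(N)}$. Call an event \textbf{negligible} if its probability is at most $e^{-(16\lambda+\kappa)N}$ for some $\kappa>0$. Proposition~\ref{propprofile}, compactness and lower semicontinuity yield the following.
\begin{itemize}
\item[($*$)] For every $\eta>0$, there exists $a>0$ such that, for every $k$, the following event is negligible: for some $H$ with $|H|\le k$, the measure $\nu_H$ is carried by $[0,1/2+a]$ and lies at distance at least $\eta$ from $\nu_*$.
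\end{itemize}

\subsection{Existence of a center}

\begin{prop}\label{propcenter}
Let $a\in(0,1/4)$. The event that $\diam(\q)\le r$ and that no ball of radius $(1/2+3a)r$ covers $\q$ is negligible.
\end{prop}

\begin{proof}
Chepoi, Estellon and Vax\`es~\cite{CEV} proved that there is a constant $k_0$ such that every planar graph of diameter at most $2R$ is covered by $k_0$ balls of radius $R$. On our event, there is thus a set $H$ with $|H|\le k_0$ and $d(\cdot,H)\le r/2+1$.

Let $\delta$ be small, let $\rho\de1/2+15\delta$, and let $\ell\in\cL_\delta(H)$. We call $(\ell(v)/r+\delta)/\rho$ the \textbf{level} of $v$. By~\eqref{family}, all the levels lie in $[\delta,1-\delta]$. By ($*$), we may assume that at least $c_0n$ vertices have their level in $[1-a,1-a/2]$, where $c_0>0$ only depends on $a$.

\smallskip\noindent\textbf{Step 1: a constraint on the skeleton.} The \textbf{core} of the skeleton is obtained by repeatedly deleting its vertices of degree $1$. The rest is made of trees grafted on the core. We claim that, in these trees, no vertex $x$ of level at least $1-a$ has an ancestor $x'$ outside the core with level at most $a$.

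Suppose otherwise, and let $\tau$ consist of $x'$ and its descendants. The corners of $\tau$ form an interval in the contour of a single face, and this interval starts and ends at $x'$. Let $o$ be the source of this face. By the successor rule, an edge of $\q$ that joins some $y\in\tau$ to a vertex outside $\tau$ satisfies $\ell(y)\le\ell(x')$. In addition, $d(y,o)\le\ell(y)$ for all $y\in\tau$.

A geodesic from $x$ to a vertex $v\notin\tau$ uses such an edge. Hence
$$r\ge d(x,v)\ge\ell(x)-\ell(y)+d(y,v)\ge\ell(x)-2\ell(x')+d(o,v).$$
This gives $d(o,v)\le(1/2+3a)r$. For $v\in\tau$, we have $d(o,v)\le\rho r$. The ball of radius $(1/2+3a)r$ around $o$ would therefore cover $\q$. This proves the claim.

\smallskip\noindent\textbf{Step 2: two test functions.} Choose a smooth $\vartheta\ge0$ with compact support in $(0,1)$, nonincreasing on $[a,1]$, and such that $\vartheta'<0$ on $[1-a,1-a/2]$. We take it small enough for
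$$\chi(x)\de1-\int_0^x\frac{\vartheta}{\psi^2}$$
to stay above $1/2$. For $s>0$, let $U_0\de U+s\psi$ and $U_1\de U+s\psi\chi$, so that $U_1\le U_0$. Since $\psi''=6U\psi$,
\begin{equation}\label{WU}
\W U_0=\lambda-s^2\psi^2,\qquad\W U_1=\lambda-\frac{s\vartheta'}{3\psi}-s^2\psi^2\chi^2,\qquad\tfrac13\psi''-2U_1\psi\le-s\psi^2.
\end{equation}
We multiply $U_0$ and $U_1$ by a common nonnegative smooth cutoff, supported in $(0,1)$ and equal to $1$ on $[\delta/2,1-\delta/2]$. We then set $u_i(x)\de\rho^{-2}U_i((x+\delta)/\rho)$, and $z_i\de z_{u_i,s^2}$ as in~\eqref{defz}.

\smallskip\noindent\textbf{Step 3: the weights.} In a marked skeleton, a vertex has type $1$ if its level exceeds $a$ and if the same holds for all its ancestors outside the frame. Otherwise, it has type $0$. A vertex of type $i$ receives the weight $z_i$. This defines $z$ and $\omega$, and (a) holds. We let $Y$ be the set of labels with level in $[\delta,1-\delta]$.

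As in Lemma~\ref{lemweights}, the subtrees that only contain vertices of type $0$ have total weight at most $a_{u_0}$, their root included. Since $a_{u_0}\le a_{u_1}$, an induction on the height based on~\eqref{super} shows that the subtrees issued from a child of a frame vertex have total weight at most $a_{u_1}$. Thus (b) holds with $u=u_1$.

It follows that $K(x,y)\le P(x,y)\big(1-2u_1(x/r)r^{-2}+o(r^{-2})\big)$. Let $\tilde\psi(x)$ be the value of $\psi$ at the level of $x$. It is bounded away from $0$ on $Y$. The last inequality of~\eqref{WU} gives $K\tilde\psi\le(1-cr^{-2})\tilde\psi$ on $Y$, which implies (c).

\smallskip\noindent\textbf{Step 4: conclusion.} The frame contains the core. By Step~1, all the vertices with level in $[1-a,1-a/2]$ have type $1$, whatever the marks. Moreover, $\vartheta'\le0$ at the level of every vertex of type $1$. The special corners contribute $e^{o(N)}$, because $\vs=0$. By~\eqref{WU}, the weight of the marked skeleton is at least
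$$12^{-n-\sigma}\exp\big(N\big(\rho^{-4}\lambda+cs-Cs^2\big)\big),$$
where $c$ and $C$ depend on neither $s$ nor $\delta$. We choose first $s$ and then $\delta$ so small that $\rho^{-4}\lambda+cs-Cs^2>16\lambda$. Corollary~\ref{corcount} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcond}]
Let $\eta'$ be much smaller than $\eta$. Suppose that $\diam(\q)\le r$. By Proposition~\ref{propcenter}, outside a negligible event, some vertex $o$ is within $(1/2+a)r$ of every vertex, where $a\le\eta$ is small enough for ($*$) to apply with $\eta'$. Let $H$ be given by Lemma~\ref{lemhub} for the uniform measure on the vertices and $\delta=\eta'$. We add $o$ to $H$, which preserves~\eqref{eqhub}.

By ($*$), we may assume that both $\nu_{\{o\}}$ and $\nu_H$ are within $\eta'$ of $\nu_*$. This gives (i) and (ii). It also shows that the nonnegative function $d(\cdot,o)-d(\cdot,H)$ has mean $O(\eta'r)$. Markov's inequality and~\eqref{eqhub} then give (iii).
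\end{proof}

\section{Proof of Theorem~\ref{thmbrown}}\label{secbrown}

Fix $\eps$, and let $N=9/(8\eps^4)$. For an integer $r$, set $n\de\lfloor Nr^4\rfloor$ and $\sigma\de\lfloor L\sqrt{2n}\rfloor+1$. As $r\to\infty$, the space $(\q,d/r)$ converges toward $\mathbb D_L$ with its metric divided by $\eps$, and $\sigma/(Nr^2)\to\frac43L\eps^2$.

We may therefore choose $r=r(\eps)$ so large that~\eqref{regime} holds as $\eps\to0$, and that there is a coupling with the following property. Outside an event of probability $e^{-N^2}$, the two rescaled spaces are at Gromov--Hausdorff--Prokhorov distance at most $\eps$, and their values of $\bD$ and of $D_p$ are within $\eps$ of each other.

For the upper bound, we apply Theorem~\ref{thmldp} to the set of the elements lying below the closed $\eta$-neighborhood of $\F$. These closed decreasing sets shrink to $\F$ as $\eta\to0$. For the lower bound, we use the complement of the set of the elements lying above the closed $\eta$-neighborhood of $\A\setminus\G$. These open decreasing sets increase to $\G$. Corollary~\ref{corgibbs} then follows as before.

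Corollary~\ref{cormean} and Theorem~\ref{thmcond} also apply to the sequences $r(1\pm2\eps)$, rounded to integers, which satisfy~\eqref{regime} with the same $\vs$ and an equivalent speed. They are transferred by the coupling, because properties (i)--(iii) are stable under small Gromov--Hausdorff--Prokhorov perturbations, up to increasing $\eta$.\qed

\section{Proofs of the technical lemmas}\label{sectech}

\subsection{Proof of Lemma~\ref{lemvol}}

Let $M\de2n+\sigma$ and $p\de N^2$. By the cycle lemma, the contour function $\Gamma$ of the forest of Section~\ref{secone} is a cyclic shift of a uniform $\pm1$ walk $S$ with $M$ steps from $0$ to $-\sigma$. We have $\sigma^2/M=O(N)$. Hoeffding's inequality for sampling without replacement thus gives $\|S_j-S_i\|_p\le C\sqrt{p|j-i|}$. A cyclic shift at most doubles H\"older constants. By Kolmogorov's chaining argument,
$$\Big\|\max_{i\ne j}\frac{|\Gamma(j)-\Gamma(i)|}{\sqrt M\,(|j-i|/M)^{1/3}}\Big\|_p\le C\sqrt p.$$

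The $\sigma+1$ runs of upward steps of the bridge, possibly empty, have exchangeable lengths. The difference between the root labels of two trees at distance $h$ on the floor is therefore distributed as the displacement of the bridge at its $h$-th downward step. By Hoeffding's inequality again, it exceeds $t$ in absolute value with probability at most $C\exp(-ct^2/(h+t))$. Its $L^p$ norm is thus at most $Cp\sqrt h$.

Let us condition on $\Gamma$, and let $h$ be its oscillation on $[i,j]$. Then $\Lab(j)-\Lab(i)$ is the sum of at most $2h$ independent uniform variables in $\{-1,0,1\}$, and of a difference of root labels at distance at most $h$. Hence
$$\|\Lab(j)-\Lab(i)\|_p\le Cp^2M^{1/4}\big(|j-i|/M\big)^{1/6}.$$
We chain once more and apply Markov's inequality. With probability at least $1-e^{-p}$,
$$|\Lab(j)-\Lab(i)|\le CN^{17/4}\,r\,\big(|j-i|/M\big)^{1/8}\qquad\text{for all }i,j.$$
The right-hand side is $o(r)$ when $|j-i|\le MN^{-40}$. An interval of $m$ contour steps visits at least $m/2+1$ vertices. By~\eqref{dbound}, the ball of radius $\delta r/2$ around any vertex of the forest contains at least $nN^{-40}$ vertices. Since $v^\bullet$ has a neighbor in the forest, the lemma follows.\qed

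\subsection{Proof of Lemma~\ref{lemcount}}

We use a decomposition into schemes, in the spirit of~\cite{CMS,M09}.

\paragraph{Step 1: schemes.}
The frame has $k+1$ faces and at most three leaves. By Euler's formula, the sum of the degrees of its vertices that are marked or have degree other than $2$ is bounded in terms of $k$. We split these vertices by inserting ordinary edges of length $0$, so that the special face is bounded by a simple cycle, the marks are leaves, and all the degrees are at most $3$. As $z$ and $T$ are bounded above and below, this affects the estimates that follow by a bounded factor only.

The frame is now a cycle of length $\sigma$ with $j\ge1$ attachment points, to which a graph is attached. The edges of this graph are paths of arbitrary nonnegative lengths. Its shape is chosen in a finite set depending on $k$, and there are at most $\sigma^j$ choices for the attachment points.

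Contracting the cycle leaves a map with $k$ faces. We choose a spanning tree of it, and we call \textbf{chords} the $k-1$ paths outside this tree. A degree count shows that there are $2k+1-j$ vertices of degree $3$ outside the cycle. The spanning tree therefore consists of the three \textbf{legs} ending at the marks and of $2k+1-j$ other paths.

\paragraph{Step 2: the number of edges.}
Fix a labeled frame with $M$ ordinary corners. The grafted trees must have a prescribed total size. Their total weight is the product of $T$ over the corners, multiplied by the probability that $M$ independent trees with laws $\omega/T$ have this total size.

By (a) and (b), each of these trees has size $i$ with probability at least $c(1+i)^{-3/2}$, for $i\le r^4$. The characteristic function $\phi$ of its size thus satisfies
$$1-|\phi(t)|^2\ge c\sum_{1\le i\le r^4}i^{-3/2}\big(1-\cos(it)\big)\ge c\sqrt{|t|},\qquad r^{-4}\le|t|\le\pi.$$
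By Fourier inversion, the probability in question is at most $C(r^{-4}+M^{-2})$. If the legs have lengths $m_1$, $m_2$, $m_3$, then $M\ge1+\max m_i$. This probability is therefore at most
\begin{equation}\label{legs}
C\prod_{i=1}^3\min(1+m_i,r^2)^{-2/3}.
\end{equation}

\paragraph{Step 3: the paths.}
An inner vertex of an ordinary path has two ordinary corners. The paths of length $m$ from label $x$ to label $y$ thus contribute at most $CK^m(x,y)$. By (a) and (b), $K\le(1+Cr^{-2})P$. For $m\le r^2$, this gives $K^m\un\le C$ and $K^m(x,y)\le C(1+m)^{-1/2}$. For $m>r^2$, it gives $K^m(x,y)\le Cr^{-1}K^{m-r^2}\un(x)$. Together with (c), we obtain
$$\sum_mK^m(x,y)\le Cr,\qquad\sum_mK^m\un(x)\le Cr^2,\qquad\sum_m\min(1+m,r^2)^{-2/3}K^m\un(x)\le Cr^{2/3}.$$

We bound each chord by the first estimate. We then sum over the spanning tree, from its leaves toward the cycle. For the legs we use the third estimate, which absorbs~\eqref{legs}, and for the other paths we use the second one. Uniformly in the labels of the cycle, and including the choice of the attachment points, we get at most
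\begin{equation}\label{inner}
C\sigma^j\,r^{k-1}\,r^{2(2k+1-j)}\,r^2=C\sigma\,r^{5k+1}\,(\sigma/r^2)^{j-1}\le\sigma\,r^{5k+1}e^{o(N)}.
\end{equation}

\paragraph{Step 4: the cycle.}
By (a) and (b), a vertex of the cycle with label $x$ contributes
$$z(x)T(x)\,e^{V_{u,w}(x/r)/r^2}\le\frac16\exp\Big(-\frac{(w''+(w')^2)(x/r)}{r^2}+o(r^{-2})\Big).$$
The error terms multiply to $e^{o(N)}$. Let $(Z_i)$ be the random walk started from the root label, whose steps take the value $i\ge-1$ with probability $2^{-i-2}$. Each admissible sequence of labels on the cycle has probability $4^{-\sigma}$. The cycle therefore contributes at most
\begin{equation}\label{cycle}
(2/3)^\sigma e^{o(N)}\,\E\Big[\exp\Big(-r^{-2}\sum_{i<\sigma}\big(w''+(w')^2\big)(Z_i/r)\Big);\ Z_\sigma=Z_0\Big].
\end{equation}
The steps are centered with variance $2$, so that
$$\E\big[e^{w(Z_{i+1}/r)-w(Z_i/r)}\,\big|\,Z_i\big]=\exp\big(r^{-2}(w''+(w')^2)(Z_i/r)+O(r^{-3})\big).$$
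As $w$ is bounded, the exponential in~\eqref{cycle}, with its sum stopped at any fixed time $i\le\sigma$, has expectation $e^{o(N)}$. The last $m\de\min(\sigma,r^2)$ steps change this exponential by a bounded factor, and they reach a prescribed value with probability at most $Cm^{-1/2}\le\sigma^{-1/2}e^{o(N)}$. Hence~\eqref{cycle} is at most $(2/3)^\sigma\sigma^{-1/2}e^{o(N)}$. Multiplying by~\eqref{inner} proves the lemma.\qed

\section{Developments and open questions}\label{secdev}

\subsection{Events that are not monotone}

Theorem~\ref{thmldp} is not a full large deviation principle, since its lower bound is restricted to decreasing sets. Other limits than stars should be reachable at the same speed, for instance maps made of many thin slices stretched between two poles. Their cost involves the joint law of the distances to both poles, which the bijections used here do not record. We do not know whether it admits a closed formula.

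\subsection{Optimal profiles}

We solved the variational problem only for the diameter with $\vs=0$. For the mean distance, the formal Euler--Lagrange equation says that $u=f''/(6f)$ satisfies $\frac13u''-u^2=\alpha-\alpha'x$ for some constants $\alpha$ and $\alpha'$. This is the first Painlev\'e equation. For the diameter with $\vs>0$, it suggests that, up to scaling, $u=2\wp_q$ for some $q>q_*$, and that $\sqrt g$ is the ground state of the Lam\'e operator $-\partial_x^2+2\wp_q$. We have not proved these identifications. We expect Theorem~\ref{thmcond} to extend to $\vs>0$ accordingly.

\subsection{Other surfaces}

Separators and the bijection of Section~\ref{secsev} have analogs in every fixed genus. We conjecture that the rate function~\eqref{rate} does not depend on the genus, and that it is universal among the models that converge toward Brownian surfaces, provided that the scale $r$ is large enough.

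\end{document}
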